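\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Grd}{\mathcal G}
\newcommand*{\Dual}{\mathcal P}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KKG}{\mathrm{KK}^{\Grd}}
\newcommand*{\KKo}[1]{\mathrm{KK}^{\Grd\ltimes #1}}
\newcommand*{\Co}{\mathrm C_0}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Tv}{\mathrm T}
\newcommand*{\R}{\mathbb R}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

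\begin{document}
\title[A short proof of the two Poincar\'e dualities]{A short proof of the
two Poincar\'e dualities in equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Emerson and Meyer for proper
groupoid actions on bundles of smooth manifolds with boundary, including
twisted coefficients and support conditions.  Each of the two dualities has an
easy half.  On the total space of the dual vector bundle the two duality maps
coincide, so that the easy half of one supplies the hard half of the other.
The axioms of a local symmetric Kasparov dual then follow formally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

On a closed \(\mathrm{Spin}^{\mathrm c}\)-manifold, the cap product with the
Dirac class is an isomorphism from \(\K\)-theory to \(\K\)-homology.  Without
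an orientation this statement splits in two, because the tangent bundle may be
inserted on either side.  These are the first and second Poincar\'e dualities
of Gennadi Kasparov \cite[Theorems 4.9 and 4.10]{Ka88}.  Heath Emerson and
Ralf Meyer extended both to families of non-compact manifolds with boundary,
with a groupoid action and with bundles of \(\Cst\)-algebras as coefficients
\cite[Theorems 7.11 and 7.18]{EM}.  This article gives a simpler proof of
their result.

Let \(\Grd\) be a groupoid with object space~\(Z\), acting properly on a
bundle \(p\colon X\to Z\) of smooth manifolds with boundary.  Attach an open
collar to get~\(X^\circ\).  Let \(V\) be a vector bundle over~\(X^\circ\) whose
total space is \(\K\)-oriented over~\(Z\), for instance the vertical tangent
bundle, and let \(\Dual\defeq\Co(V)\).  If \(d\) is the fibre dimension of
\(V\to Z\), then the Dirac class of~\(V\) yields maps
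\begin{align*}
  \Phi_1&\colon \KKo X_*(A,p^*B)\to \KKG_{*+d}(\Dual\otimes_X A,B),\\
  \Phi_2&\colon \KKo X_*(A,\Dual\otimes_Z B)\to \KKG_{*+d}(A,B).
\end{align*}
The theorem says that both are invertible if \(A\) is strongly locally trivial
over~\(X\).  It also describes the inverses and includes versions with
\(\Grd\)-compact supports.  The full statement is Theorem~\ref{the:main}.

The proof in~\cite{EM} first develops abstract criteria for duality.  Besides
the Thom isomorphism, these require four identities, which are verified in
\cite[\S7.4]{EM}.  Two of them come from contracting a tubular neighbourhood to
its zero section.  They show that \(\Phi_1\) is injective and that \(\Phi_2\)
is surjective.  The other two are harder.  Surjectivity of~\(\Phi_1\) uses a
flip symmetry, proved by an isotopy of tubular neighbourhoods and a comparison
of \(\K\)-orientations, first without and then with coefficients.  For
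injectivity of~\(\Phi_2\), one follows the supports of cycles through all the
previous homotopies, including the one that makes the exterior product
commutative, and then deforms cycles supported near the diagonal into
\(\Co(X)\)-linear ones.

We keep the two easy arguments and remove the two hard ones.  The total
space~\(V\) is itself a bundle of manifolds, it has no boundary, and it is its
own dual.  So when \(V\) takes the place of~\(X\), the maps \(\Phi_1\)
and~\(\Phi_2\) are \emph{the same map}, and the easy arguments show that it is
both injective and surjective.  Rescaling the fibres of \(V\to X\) carries
surjectivity down to the first duality for~\(X\), and injectivity down to the
second.  No abstract criterion is needed, and the two hard identities become
formal consequences of the isomorphisms.  To cover support conditions by the
same proof, we argue throughout with a homomorphism \(A'\to A\) instead of a
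single coefficient algebra.

Much of what we use is due to others.  The Dirac and local dual Dirac classes
and the first identity in Lemma~\ref{lem:radial} go back to \cite[\S4]{Ka88}.
Siegfried Echterhoff, Heath Emerson and Hyun Jeong Kim~\cite{EEK} extended that
identity and the flip symmetry to bundles of \(\Cst\)-algebras, and Jean-Louis
Tu~\cite{Tu09} independently proved duality for twisted \(\K\)-theory.  Both
homotopies in Lemma~\ref{lem:radial} appear in \cite[\S7.4]{EM}.  It is also
known that the two dualities are related: see \cite[\S\S5--6]{EM} for compact
fibres.  For a group acting on a complete Riemannian manifold, Kasparov gives
another treatment in \cite[Theorem 4.6]{Ka16} and \cite[Theorem 6.1]{Ka22}; in
the latter he passes from one form of duality to the other by using that
\(\Co(\Tv X)\) is invertible for~\(\otimes_X\).  This invertibility fails at a
boundary, where the fibres of~\(\Dual\) are contractible.  Our contribution is
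the passage to~\(V\) in Section~\ref{sec:dualities}, which treats the boundary
and the vector bundle together.  In a different direction, Ulrich
Bunke~\cite{Bu} has identified \(E\)-theory over locally compact spaces with a
six-functor formalism of sheaves.  That result concerns non-equivariant
\(E\)-theory, and we do not use it.

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:bundles} constructs
the duality maps and states the theorem.  Section~\ref{sec:easy} proves the
easy halves, and Section~\ref{sec:dualities} deduces the others.
Section~\ref{sec:axioms} recovers the axioms of a local symmetric Kasparov dual
and the statement about crossed products.

\subsection{Some standing assumptions}

Spaces and groupoids are second countable, locally compact and Hausdorff, and
\(\Grd\) has a Haar system.  \(\Cst\)-algebras are separable and may be
\(\mathbb Z/2\)-graded.  Maps, homotopies, \(^*\)-homomorphisms, vector bundles
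and \(\K\)-orientations are \(\Grd\)-equivariant.  We use complex scalars.

We assume the formal properties of equivariant Kasparov theory, the definition
of Dirac classes, and the Thom isomorphism.  For the statement about crossed
products we also use the generalised Green--Julg theorem.  These facts are
stated where they are needed, and the proof in~\cite{EM} uses all of them too.
No result of~\cite{EM} is assumed.

\section{Preliminaries on equivariant Kasparov theory}
\label{sec:prelim}

We work in the theory of Pierre-Yves Le Gall~\cite{LG}.  For a
\(\Grd\)-space~\(S\), an \emph{\(S\)-algebra} is a
\(\Grd\ltimes S\)-\(\Cst\)-algebra.  Its restriction to an open or closed
invariant subset is the corresponding ideal or quotient.  An undecorated
\(\otimes\) is taken over~\(Z\).  We write Kasparov products as compositions,
from right to left.  For classes \(f\) and~\(g\) of degrees \(i\) and~\(l\), the
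exterior product over any base obeys the sign rule
\begin{equation}
  \label{eq:koszul}
  (f\otimes1)\circ(1\otimes g)=(-1)^{il}(1\otimes g)\circ(f\otimes1).
\end{equation}

The following facts are immediate from the definitions.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} A map \(q\colon S\to S'\) gives a pull-back functor~\(q^*\)
  from \(\KKo{S'}\) to \(\KKo S\) and a forgetful functor in the other
  direction, which we omit from the notation.  Forgetting commutes with base
  change, and pulling back and then forgetting is the functor
  \(\Co(S)\otimes_{S'}{-}\).  If \(q\) is proper, composing sections with~\(q\)
  is a homomorphism of \(S'\)-algebras \(q^\sharp\colon A\to q^*A\).
\item\label{F2} If \(O\subseteq S\) is open and invariant, the ideal inclusions
  \(j\colon A|_O\to A\) satisfy \(f\circ j=j\circ f|_O\) for all
  \(f\in\KKo S_*(A,B)\).
\item\label{F3} A class over \(S\times[0,1]\) between algebras pulled back
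  from~\(S\) has the same restriction to \(S\times\{0\}\) and
  \(S\times\{1\}\).
\end{enumerate}

\begin{notation}
If several factors of a tensor product are \(X\)-algebras, we follow~\cite{EM}
and underline the one whose \(X\)-structure is meant.
\end{notation}

\section{Duals for bundles of smooth manifolds}
\label{sec:bundles}

\subsection{Bundles of smooth manifolds}

Let \(p\colon X\to Z\) be a bundle of smooth \(n\)-manifolds with boundary.
Thus \(X\) has charts over~\(Z\) of the form \(O\times\R^n\) or
\(O\times\R^{n-1}\times[0,\infty)\) with \(O\subseteq Z\) open, and the
coordinate changes have continuous fibre derivatives of all orders.  Let
\(\Grd\) act properly and fibrewise smoothly.  By properness, averaging with a
cut-off function provides invariant metrics, connections and inward vector
fields, and hence a collar.  Let
\(X^\circ\defeq X\cup_{\partial X}\bigl(\partial X\times(-\infty,0]\bigr)\).

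Fix a fibrewise smooth real vector bundle~\(V\) of rank~\(k\) over~\(X^\circ\)
and a \(\K\)-orientation of \(\Tv X^\circ\oplus V\), where \(\Tv\) denotes the
vertical tangent bundle.  Then \(V\to Z\) is a \(\K\)-oriented bundle of
manifolds without boundary of dimension \(d\defeq n+k\), on which \(\Grd\) acts
properly.  Parallel transport along the collar lines identifies
\[
  V=\{(x,c,\xi)\mid x\in X,\ c\le0,\ \xi\in V_x,\
  \text{and \(c=0\) unless \(x\in\partial X\)}\}.
\]
For \(v=(x,c,\xi)\) and \(t\ge0\), put
\[
  \rho(v)\defeq x,\qquad s(x)\defeq(x,0,0),\qquad
  tv\defeq(x,tc,t\xi),\qquad \abs v\defeq\abs c+\abs\xi.
\]
The map~\(\rho\) makes \(\Dual\defeq\Co(V)\) an \(X\)-algebra, and
\(\Dual\otimes_XA=\rho^*A\).  It is proper on each set
\(L_a\defeq\{v\in V\mid\abs v\le a\}\).

For an invariant open neighbourhood~\(N\) of the diagonal in \(X\times_ZX\) and
\(Y\subseteq X\), let \(N[Y]\) be the set of~\(x\) with \((x,y)\in N\) for some
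\(y\in Y\).  Call~\(N\) \emph{narrow} if it is symmetric and \(N[C]\) is
relatively compact for each compact~\(C\).

\begin{definition}
A \emph{tube} is an invariant open subset \(U\subseteq X\times_ZV\) with the
structure of a Euclidean vector bundle over~\(X\), compatible with the smooth
structure of the fibres, whose projection is \((x,v)\mapsto x\) and whose zero
section is the graph of~\(s\).  It is \emph{\(N\)-small} if
\((x,\rho(v))\in N\) for all \((x,v)\in U\).
\end{definition}

\begin{lemma}
\label{lem:tube}
Every invariant open neighbourhood~\(N\) of the diagonal contains a narrow one
and admits an \(N\)-small tube.
\end{lemma}

\begin{proof}
The orbit space \(\Grd\backslash X\) is locally compact, Hausdorff and
paracompact.  Choose relatively compact open sets \(O_i\subseteq X\) whose
images form a locally finite cover of it, and let
\(N_0\defeq\bigcup_i\Grd\cdot(O_i\times_ZO_i)\).  A compact set~\(C\) meets only
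finitely many \(\Grd\cdot O_i\), and for each~\(i\) the arrows that move a
point of~\(O_i\) into~\(C\) form a relatively compact set.  So \(N_0\) is
narrow.  Intersect it with \(N\) and the flip of~\(N\).

Choose an invariant fibrewise Riemannian metric on~\(V\).  By the inverse
function theorem with parameters, each point of~\(X\) has a neighbourhood~\(O\)
and an \(\varepsilon>0\) such that \((x,\xi)\mapsto(x,\exp_{s(x)}\xi)\) maps the
bundle of open \(\varepsilon\)-balls in \(s^*\Tv V|_O\) fibrewise
diffeomorphically onto an open subset of \((\mathrm{id}\times\rho)^{-1}(N)\).
We may take~\(O\) invariant.  A partition of unity on \(\Grd\backslash X\) then
gives a continuous invariant radius \(\varepsilon\colon X\to(0,\infty)\) that
works globally.  Identify \(s^*\Tv V\) with this ball bundle by
\(\xi\mapsto\varepsilon(x)\xi/\sqrt{1+\abs\xi^2}\).
\end{proof}

On a tube~\(U\) we define maps \(\pi_t\colon U\to X\) for \(t\in[0,1]\) by
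\[
  \pi_1(x,v)\defeq\rho(v),\qquad \pi_t(u)\defeq\pi_1(t\cdot u),
\]
using the scalar multiplication of~\(U\).  Then \(\pi_0(x,v)=x\).  If \(U\) is
\(N\)-small, then \((\pi_0u,\pi_tu)\in N\) for all \(u\) and~\(t\).  Let
\(K\subseteq U\) be the closed unit disc bundle.  If \(N\) is also narrow, then
\begin{equation}
  \label{eq:proper}
  K\times[0,1]\to X,\quad(u,t)\mapsto\pi_t(u),\qquad\text{is proper,}
\end{equation}
because \(\pi_t(u)\in C\) implies \(\pi_0(u)\in N[C]\).

\subsection{Construction of the duality}

Let \(M\to S\) be a \(\K\)-oriented bundle of \(d\)-manifolds without boundary,
with a proper, fibrewise smooth action of \(\Grd\ltimes S\).  Its \emph{Dirac
class}
\[
  D_{M/S}\in\KKo S_d\bigl(\Co(M),\Co(S)\bigr)
\]
is represented on the fibrewise \(L^2\)-spinors by any bounded family of
pseudodifferential operators of order zero with the normalised Dirac symbol
(compare \cite[\S2]{CS}).  The symbol is invariant and determines the operator
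up to a locally compact perturbation.  Hence Dirac classes commute with base
change and with restriction to invariant open subsets, and they are unchanged
by homotopies of the metric and the \(\K\)-orientation.  The \emph{Thom
isomorphism theorem} states that \(D_{M/S}\) is inverse to the Thom class if
\(M\to S\) is a \(\K\)-oriented Euclidean vector bundle (\cite[\S5]{Ka80},
\cite[\S7.3.2]{LG}).

Let \(D\defeq D_{V/Z}\in\KKG_d(\Dual,\Co(Z))\).  For an \(X\)-algebra~\(A\) and
a \(Z\)-algebra~\(B\), the \emph{duality maps} are
\begin{alignat*}{2}
  \Phi_1&\colon\KKo X_i(A,p^*B)\to\KKG_{i+d}(\rho^*A,B),&\quad
  f&\mapsto(-1)^{id}(D\otimes1_B)\circ\rho^*f,\\
  \Phi_2&\colon\KKo X_i(A,\underline\Dual\otimes B)\to\KKG_{i+d}(A,B),&\quad
  f&\mapsto(-1)^{id}(D\otimes1_B)\circ f.
\end{alignat*}

Let \(U\) be a tube.  Differentiating along the zero section identifies the
vector bundle~\(U\) with \(s^*\Tv V\), so it is \(\K\)-oriented.  Let
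\[
  \tau\in\KKo U_{-d}\bigl(\Co(K),\Co(U)\bigr)
\]
be given by the \(\Co\)-sections of the spinor bundle over the open unit disc
bundle, with \(\Co(K)\) acting pointwise and with Clifford multiplication
by~\(u\) as the operator at \(u\).  Then
\(\vartheta\defeq\tau\circ(\pi_0|_K)^\sharp\) is the Thom class of~\(U\).  The
\emph{local dual Dirac class} is
\[
  \Theta\defeq j\circ\vartheta\in\KKo X_{-d}\bigl(\Co(X),p^*\Dual\bigr).
\]
Here and below, \(j\) is extension by zero from \(U\) to \(X\times_ZV\).

Base change and restriction give \(p^*D\circ j=D_{U/X}\).  The
\(\K\)-orientations of \(U\to X\) as an open subset of \(X\times_ZV\) and as a
vector bundle agree along the zero section, so they are homotopic.  Hence the
Thom isomorphism theorem gives
\begin{equation}
  \label{eq:thom}
  p^*D\circ\Theta=1.
\end{equation}

For an \(X\)-algebra~\(A\), put \(\tau_A\defeq\tau\otimes_U1_{\pi_0^*A}\) and
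\begin{align*}
  \vartheta_A&\defeq\vartheta\otimes_X1_A=\tau_A\circ(\pi_0|_K)^\sharp
    \in\KKo X_{-d}(A,\pi_0^*A),\\
  \theta_A&\defeq\Theta\otimes_X1_A=j\circ\vartheta_A
    \in\KKo X_{-d}(A,\Dual\otimes\underline A).
\end{align*}
By \eqref{eq:thom} and~\eqref{eq:koszul}, for all \(f\in\KKo X_i(A,C)\),
\begin{equation}
  \label{eq:theta}
  (D\otimes1_A)\circ\theta_A=1_A,\qquad
  (1_\Dual\otimes f)\circ\theta_A=(-1)^{id}\,\theta_C\circ f.
\end{equation}

\subsection{Duality for strongly locally trivial bundles}

\begin{definition}
Let \(R\colon A'\to A\) be a homomorphism of \(X\)-algebras.  A
\emph{transport} for~\(R\) is a homomorphism of \(N\)-algebras
\(\alpha\colon q_1^*A'\to q_2^*A\) that restricts to~\(R\) on the diagonal.
Here \(N\) is an invariant open neighbourhood of the diagonal in
\(X\times_ZX\), and \(q_1,q_2\colon N\to X\) are the projections.  We write
\(\alpha_{x,y}\colon A'_x\to A_y\) for the fibres of~\(\alpha\).
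\end{definition}

A \emph{strongly locally trivial} \(X\)-algebra in the sense of
\cite[Definition 7.13]{EM} comes with an invertible transport for its identity
map.  Examples are the algebras~\(p^*A_0\), with \(\alpha_{x,y}=\mathrm{id}\).
We shall not need invertibility.

\begin{remark}
\label{rem:descend}
A transport for~\(R\) pulls back to a transport for \(\rho^*R\) over~\(V\).  It
also descends to a transport for \(A'|_{Y'}\to A|_Y\) whenever \(Y\) and~\(Y'\)
are closed invariant subsets with \(N[Y]\subseteq Y'\), because
\((x,y)\in N\) and \(x\notin Y'\) imply \(y\notin Y\).
\end{remark}

Given a transport~\(\alpha\) for~\(R\), use Lemma~\ref{lem:tube} to make~\(N\)
narrow and to choose an \(N\)-small tube~\(U\).  We get homomorphisms
\begin{alignat*}{2}
  \alpha_t&\colon\pi_0^*A'\to\pi_t^*A,&\qquad
  \alpha_t(b)(u)&\defeq\alpha_{\pi_0u,\pi_tu}\bigl(b(u)\bigr),\\
  \lambda_t&\colon A'\to(\pi_0^*A)|_K,&\qquad
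  \lambda_t(a)(u)&\defeq\alpha_{\pi_tu,\pi_0u}\bigl(a(\pi_tu)\bigr).
\end{alignat*}
The \(\alpha_t\) form a homomorphism over \(U\times[0,1]\).  The \(\lambda_t\)
are well defined and form a homotopy by~\eqref{eq:proper}.  Define
\begin{align*}
  \Theta_\alpha&\defeq j\circ\alpha_1\circ\vartheta_{A'}
    \in\KKo X_{-d}\bigl(A',p^*(\rho^*A)\bigr),\\
  \widetilde\Theta_\alpha&\defeq(-1)^d\,j\circ\tau_A\circ\lambda_1
    \in\KKo X_{-d}(A',\underline\Dual\otimes A).
\end{align*}
In the first line \(U\) is a space over~\(X\) through~\(\pi_0\).  In the second
it is one through~\(\pi_1\), which is allowed because \(\tau_A\) is linear
over~\(U\).  The candidates for the inverse duality maps are
\begin{alignat*}{2}
  \Psi_1&\colon\KKG_l(\rho^*A,B)\to\KKo X_{l-d}(A',p^*B),&\qquad
  g&\mapsto p^*g\circ\Theta_\alpha,\\
  \Psi_2&\colon\KKG_l(A,B)\to\KKo X_{l-d}(A',\underline\Dual\otimes B),&\qquad
  g&\mapsto(1_\Dual\otimes g)\circ\widetilde\Theta_\alpha.
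\end{alignat*}
For the identity transport on \(\Co(X)\) we have \(\Theta_\alpha=\Theta\), and
we write \(\widetilde\Theta\) for~\(\widetilde\Theta_\alpha\).

\begin{theorem}[Emerson and Meyer]
\label{the:main}
Let \(A\) be an \(X\)-algebra whose identity map has a transport, for instance
a strongly locally trivial one.  Let \(B\) be a \(\Grd\)-\(\Cst\)-algebra.  Let
\(Y\) run through the closed, invariant, \(\Grd\)-compact subsets of~\(X\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The natural maps \(\Phi_1\) and~\(\Phi_2\) are isomorphisms
  \begin{align*}
    \KKo X_*(A,p^*B)&\cong\KKG_{*+d}(\Dual\otimes_XA,B),\\
    \KKo X_*(A,\Dual\otimes B)&\cong\KKG_{*+d}(A,B),
  \end{align*}
  with inverses \(\Psi_1\) and~\(\Psi_2\).
\item They induce isomorphisms
  \begin{align*}
    \varinjlim\KKo X_*(A|_Y,p^*B)
      &\cong\varinjlim\KKG_{*+d}(\Dual\otimes_XA|_Y,B),\\
    \varinjlim\KKo X_*(A|_Y,\Dual\otimes B)
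      &\cong\varinjlim\KKG_{*+d}(A|_Y,B).
  \end{align*}
\item The quadruple \((\Dual,D,\Theta,\widetilde\Theta)\) is a local symmetric
  Kasparov dual for~\(X\) of dimension~\(-d\) \textup(the axioms are recalled
  in Section~\textup{\ref{sec:axioms})}.
\item There is a natural isomorphism
  \(\K_*\bigl(\Grd\ltimes(\Dual\otimes B)\bigr)\cong
  \varinjlim\KKG_{*+d}(\Co(Y),B)\).
\end{enumerate}
\end{theorem}

\begin{remark}
By~(1), the inverse maps do not depend on the tube or the transport.  The
classes in \cite[Definition 7.17]{EM} arise from a particular tube, with the
transport \(\alpha_{x,y}\) for the first class and
\((y,x)\mapsto\alpha_{x,y}^{-1}\) for the second.  Each class uses its
transport in one direction only, so it does not matter that the domain
in~\cite{EM} is not symmetric.  The Thom cycle there lives on all of~\(U\); a
locally compact perturbation makes it degenerate outside the open disc bundle,
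and discarding that part gives ours.  The sign in \(\widetilde\Theta_\alpha\)
is the one indicated at the end of \cite[\S6]{EM}.
\end{remark}

\section{One-sided inverses}
\label{sec:easy}

In this section and the next, \(R\colon A'\to A\) is any homomorphism of
\(X\)-algebras with a transport~\(\alpha\).

\begin{lemma}
\label{lem:radial}
For all \(f\in\KKo X_*(A,p^*B)\),
\begin{alignat}{2}
  \label{eq:K1}
  p^*(\rho^*f)\circ\Theta_\alpha&=(1_\Dual\otimes f)\circ\theta_A\circ R
  &\qquad&\text{in }\KKo X_*\bigl(A',p^*(\Dual\otimes B)\bigr),\\
  \label{eq:K2}
  \widetilde\Theta_\alpha&=(-1)^d\,\theta_A\circ R
  &\qquad&\text{in }\KKG_{-d}(A',\Dual\otimes A).
\end{alignat}
\end{lemma}

\begin{proof}
Pull \(f\) back along \((u,t)\mapsto\pi_t(u)\) and compose with
\((\alpha_t)_t\).  This gives a class over \(U\times[0,1]\) between the
pull-backs of the \(U\)-algebras \(\pi_0^*A'\) and \(\Co(U)\otimes B\).
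By~\ref{F3},
\[
  \pi_1^*f\circ\alpha_1=\pi_0^*f\circ\alpha_0=\pi_0^*f\circ\pi_0^*R.
\]
By~\ref{F1}, the classes \(p^*(\rho^*f)\) and \(1_\Dual\otimes f\) are the
pull-backs of~\(f\) to \(X\times_ZV\) along \((x,v)\mapsto\rho(v)\) and
\((x,v)\mapsto x\).  They restrict to \(\pi_1^*f\) and \(\pi_0^*f\) on~\(U\).
So~\ref{F2} gives
\[
  p^*(\rho^*f)\circ\Theta_\alpha
  =j\circ\pi_1^*f\circ\alpha_1\circ\vartheta_{A'}
  =j\circ\pi_0^*f\circ\vartheta_A\circ R
  =(1_\Dual\otimes f)\circ\theta_A\circ R.
\]
Equation~\eqref{eq:K2} holds because \(\lambda_1\) is homotopic to
\(\lambda_0=(\pi_0|_K)^\sharp\circ R\).
\end{proof}

\begin{corollary}
\label{cor:easy}
We have \(\Psi_1\Phi_1(f)=f\circ R\) and \(\Phi_2\Psi_2(g)=g\circ R\).
\end{corollary}

\begin{proof}
Let \(f\) and~\(g\) have degrees \(i\) and~\(l\).  By Lemma~\ref{lem:radial},
\begin{align*}
  \Psi_1\Phi_1(f)
  &=(-1)^{id}(D\otimes1)\circ(1_\Dual\otimes f)\circ\theta_A\circ R,\\
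  \Phi_2\Psi_2(g)
  &=(-1)^{ld}(D\otimes1)\circ(1_\Dual\otimes g)\circ\theta_A\circ R.
\end{align*}
Move \(D\) past \(f\) or~\(g\) by~\eqref{eq:koszul} and use
\((D\otimes1_A)\circ\theta_A=1_A\).
\end{proof}

\section{The two dualities}
\label{sec:dualities}

Everything above applies to the bundle of manifolds~\(V\) in place of~\(X\),
with the vector bundle of rank zero.  This changes neither \(\Dual\) nor~\(D\),
and it replaces~\(\rho\) by the identity.  For a \(V\)-algebra~\(C\), both
duality maps therefore become
\[
  \Phi\colon\KKo V_i(C,\Dual\otimes B)\to\KKG_{i+d}(C,B),\qquad
  h\mapsto(-1)^{id}(D\otimes1_B)\circ h.
\]
If a homomorphism of \(V\)-algebras \(Q\colon C'\to C\) has a transport
over~\(V\), then the two halves of Corollary~\ref{cor:easy} give
\begin{gather}
  \label{eq:inj}
  \Phi(h)=0\ \Longrightarrow\ h\circ Q=0,\\
  \label{eq:surj}
  g\circ Q\in\Phi\bigl(\KKo V_*(C',\Dual\otimes B)\bigr)
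  \quad\text{for all }g\in\KKG_*(C,B).
\end{gather}

\subsection{The first duality}

\begin{proposition}
\label{pro:first}
If \(g\in\KKG_*(\rho^*A,B)\), then \(g\circ\rho^*R=\Phi_1(f)\) for some
\(f\in\KKo X_*(A',p^*B)\).
\end{proposition}

\begin{proof}
Since \(\rho^*R\) has a transport, \eqref{eq:surj} provides
\(h\in\KKo V_*(\rho^*A',\rho^*p^*B)\) with \(\Phi(h)=g\circ\rho^*R\).  The
homotopy \((v,t)\mapsto tv\) from \(s\rho\) to the identity of~\(V\)
preserves~\(\rho\).  Pulling \(h\) back along it, we get \(h=\rho^*s^*h\)
from~\ref{F3}.  Hence \(\Phi_1(s^*h)=\Phi(\rho^*s^*h)=g\circ\rho^*R\).
\end{proof}

\subsection{The second duality}

\begin{proposition}
\label{pro:second}
If \(f\in\KKo X_*(A,\Dual\otimes B)\) and \(\Phi_2(f)=0\), then \(f\circ R=0\).
\end{proposition}

\begin{proof}
The open embeddings \(v\mapsto v/(1+t\abs v)\) of~\(V\) into itself, for
\(t\in[0,1]\), preserve~\(\rho\).  Extension by zero along them is a homotopy
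over~\(X\) from the identity of~\(\Dual\) to a homomorphism into the ideal
\(I\defeq\Co(\{\abs v<1\})\).  So \(f\) is represented by a cycle
\((\mathcal E,\varphi,F)\) whose inner products lie in \(I\otimes B\).

The central action of \(\Co(V)\) on~\(\mathcal E\) commutes with \(\varphi\)
and~\(F\) and factors through \(\Co(L_1)\).  Together with~\(\varphi\), it
defines a representation of \(\Co(L_1)\otimes_XA=(\rho^*A)|_{L_1}\).  The
conditions for a Kasparov cycle hold for elementary tensors, and hence for the
whole algebra.  We obtain
\[
  h\in\KKo V_*\bigl((\rho^*A)|_{L_1},\Dual\otimes B\bigr)
  \qquad\text{with}\qquad f=h\circ(\rho|_{L_1})^\sharp\text{ in }\KKo X.
\]
Since \(L_1\) is proper over~\(X\) and contracts radially onto \(s(X)\)
over~\(X\), the homomorphism \((\rho|_{L_1})^\sharp\) is a homotopy
equivalence.  Thus \(\Phi(h)\circ(\rho|_{L_1})^\sharp=\Phi_2(f)=0\) implies
\(\Phi(h)=0\).

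Restrict the transport for \(\rho^*R\) to the pairs \((v,w)\) with
\(\bigl|\abs v-\abs w\bigr|<1\).  By Remark~\ref{rem:descend}, it descends to a
transport for \(Q\colon(\rho^*A')|_{L_2}\to(\rho^*A)|_{L_1}\).  So
\(h\circ Q=0\) by~\eqref{eq:inj}, and
\[
  f\circ R=h\circ(\rho|_{L_1})^\sharp\circ R
  =h\circ Q\circ(\rho|_{L_2})^\sharp=0.\qedhere
\]
\end{proof}

The passage from \(f\) to~\(h\) is a variant of the standard adjunction for
proper maps; compare \cite[Proposition 5.1]{EM}.

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(1)} and \textup{(2)}]
For~(1), take \(R=\mathrm{id}_A\) in Corollary~\ref{cor:easy} and Propositions
\ref{pro:first} and~\ref{pro:second}.

For~(2), let the transport of~\(A\) be defined on a narrow~\(N\).  If
\(Y=\Grd\cdot C\) with \(C\) compact, then \(Y'\defeq\Grd\cdot\overline{N[C]}\)
is \(\Grd\)-compact and contains \(N[Y]\).  By Remark~\ref{rem:descend}, the
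restriction map \(R\colon A|_{Y'}\to A|_Y\) has a transport.  The same three
results now say that passing from \(Y\) to~\(Y'\) annihilates the kernels and
cokernels of \(\Phi_1\) and~\(\Phi_2\).  Hence the maps between the inductive
limits are bijective.
\end{proof}

\section{Consequences of the duality isomorphisms}
\label{sec:axioms}

\subsection{Recovering the conditions for a duality}

Let \(E\) be an \(X\)-algebra whose identity map has a transport, and fix \(N\)
and~\(U\).  Let \(R\colon A'\to A\) be either the identity of~\(E\) or a
restriction map \(E|_{Y'}\to E|_Y\) for \(\Grd\)-compact sets with
\(N[Y]\subseteq Y'\), with the induced transport~\(\alpha\).  By construction,
\(\Theta_\alpha\) and~\(\widetilde\Theta_\alpha\) commute with the restriction
maps between these algebras.  In particular, the classes for \((Y',Y)\) factor
the restrictions to~\(Y\) of the classes for~\(E\).  Moreover, \(\Psi_1\)
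and~\(\Psi_2\) pass to the inductive limits.  There they are one-sided
inverses of bijections, and hence inverses.

Let \(\sigma\) be the flip on \(\Dual\otimes\Dual\).  Consider the identities
\begin{align}
  \label{eq:K3}
  \rho^*\Theta_\alpha&=(-1)^d\,\theta_{\rho^*A}\circ\rho^*R,\\
  \label{eq:K4}
  (1_\Dual\otimes f)\circ\widetilde\Theta_\alpha
  &=(\sigma\otimes1_B)\circ(1_\Dual\otimes f)\circ\theta_A\circ R.
\end{align}
The first is meant in \(\KKG_{-d}(\rho^*A',\Dual\otimes\rho^*A)\).  The second
is meant in \(\KKo X_*(A',\underline\Dual\otimes\Dual\otimes B)\), for all~\(B\)
and all \(f\in\KKo X_*(A,\underline\Dual\otimes B)\).  We have
\(\rho^*\Theta=1_\Dual\otimes_X\Theta=\sigma\circ\theta_\Dual\), so for the
identity of \(\Co(X)\), \eqref{eq:K3} is the flip symmetry
\(\sigma\circ\rho^*\Theta=(-1)^d\rho^*\Theta\).

The axioms of a \emph{symmetric Kasparov dual} \cite[Definition 6.10]{EM} are
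\eqref{eq:thom} together with \eqref{eq:K1}, \eqref{eq:K2}, \eqref{eq:K3}
and~\eqref{eq:K4} for the identity maps of the algebras \(E=p^*A_0\).  For these
algebras, \(\Theta_\alpha=\Theta\otimes1_{A_0}\) and
\(\widetilde\Theta_\alpha=\widetilde\Theta\otimes1_{A_0}\).  The dual is
\emph{local} \cite[Definition 6.13]{EM} if for each~\(Y\) the classes factor
through some~\(Y'\) and the factorisations satisfy the same four identities.
So the next proposition proves Theorem~\ref{the:main}(3).  Its proof adapts the
formal necessity arguments in \cite[\S4.4 and \S6]{EM}.

\begin{proposition}
Equations \eqref{eq:K3} and~\eqref{eq:K4} hold for the identity of~\(E\).  For
each~\(Y\), they hold for \(E|_{Y'}\to E|_Y\) if \(Y'\) is large enough.
\end{proposition}

\begin{proof}
Applying \(\Phi_1\Psi_1=\mathrm{id}\) to the identity class of \(\rho^*A\) gives
\(\Phi_1(\Theta_\alpha)=\rho^*R\), after enlarging~\(Y'\) in the local case.  For
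the identity of \(\Co(X)\), this reads
\((1_\Dual\otimes D)\circ\theta_\Dual=(-1)^d\).  Together
with~\eqref{eq:theta}, it follows that every \(X\)-algebra~\(C\) and every
\(f\in\KKo X_*(C,\underline\Dual\otimes B)\) satisfy
\begin{equation}
  \label{eq:recover}
  \bigl(1_\Dual\otimes\Phi_2(f)\bigr)\circ\theta_C
  =(1_\Dual\otimes D\otimes1_B)\circ(\theta_\Dual\otimes1_B)\circ f
  =(-1)^df\quad\text{in }\KKG.
\end{equation}
Take \(f=1_\Dual\otimes_X\Theta_\alpha\), so that
\(\Phi_2(f)=\Phi_1(\Theta_\alpha)=\rho^*R\).  This yields~\eqref{eq:K3}.

Now apply~\(\Phi_2\) to both sides of~\eqref{eq:K4}.  The left side gives
\(f\circ R\) by Corollary~\ref{cor:easy}.  The right side gives
\((-1)^d\bigl(1_\Dual\otimes\Phi_2(f)\bigr)\circ\theta_A\circ R\), which is
\(f\circ R\) by~\eqref{eq:recover}.  By Proposition~\ref{pro:second}, the two
sides agree.  In the local case this step replaces \(Y'\) by a \(\Grd\)-compact
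set containing \(N[Y']\), which depends on neither \(B\) nor~\(f\).
\end{proof}

\subsection{Crossed products}

The generalised Green--Julg theorem states that for a proper, \(\Grd\)-compact
space~\(Y\) and a \(Y\)-algebra~\(C\), descent followed by the product with a
cut-off projection is an isomorphism
\(\KKo Y_*(\Co(Y),C)\cong\K_*(\Grd\ltimes C)\); see
\cite[Proposition 6.25]{Tu99} and \cite[Theorem 4.2]{EM09}.  We reduce to it in
essentially the same way as \cite[\S4.5]{EM}.

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}(4)}]
Let \(C\defeq\Dual\otimes B\), and let \(C_Y\) be its ideal over the interior
of~\(Y\).  Each \(\Grd\)-compact set~\(Y\) lies in the interior of another
one,~\(Y'\).  Cycles and homotopies for \(\KKo X_*(\Co(Y),C)\) may be taken with
non-degenerate representation.  By \(\Co(X)\)-linearity, their inner products
then lie in~\(C_{Y'}\).  Hence
\begin{align*}
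  \varinjlim\KKo X_*(\Co(Y),C)&\cong\varinjlim\KKo Y_*(\Co(Y),C_Y)\\
  &\cong\varinjlim\K_*(\Grd\ltimes C_Y)\cong\K_*(\Grd\ltimes C).
\end{align*}
The Green--Julg maps are compatible with the inductive system because cut-off
functions restrict to cut-off functions.  The last step is the continuity of
crossed products and \(\K\)-theory.  Now apply part~(2) with \(A=\Co(X)\).
\end{proof}

\section{Conclusion and outlook}

Both duality isomorphisms follow from the identity \(p^*D\circ\Theta=1\), used
for \(X\) and for~\(V\), and from radial homotopies.  The boundary needs no
separate treatment, because the collar is one more radial direction in the
fibres of \(V\to X\).

The choice of scalars matters only for the Dirac and Thom classes.  So the same
proof applies in the real and ``real'' theories, given a spinor bundle of the
appropriate kind for \(\Tv X^\circ\oplus V\), with \(d\) the degree of the Dirac
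class.  It does depend on the dual being the function algebra of a self-dual
space.  It therefore does not apply as it stands to duals of simplicial
complexes or stratified spaces.

\end{document}
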